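\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Wd}{W^{(2\backslash 1)}}

\begin{document}

\title{A short proof of the local-time limit for squared increment sums of
the maximum of two isotropic fractional Brownian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two independent isotropic fractional Brownian fields with Hurst parameter
$H<1/2$ are sampled on a planar Poisson process of growing intensity.
Chenavier and Robert showed that the centered squared increments of their
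maximum, summed over the Delaunay edges of a fixed square and normalized,
converge in $L^2$ to a multiple of the local time at zero of their
difference. We give a short, self-contained proof. Passing to the sum and
the difference of the fields splits each summand into a crossing term of
constant sign and a remainder whose covariances are computed in one line.
The crossing terms are then compared directly with the local time, using a
homogeneity argument, dominated convergence and Fatou's lemma.
\end{abstract}

\noindent\textit{AMS (2020):} 60F25, 60G22, 60D05, 60G55.

\section{Introduction}

Let $W^{(1)}$ and $W^{(2)}$ be independent copies of an isotropic fractional
Brownian field on $\R^2$ with Hurst parameter $H<1/2$. Their maximum
$W_\vee$ is sampled on a Poisson process of intensity $N$, and its squared
normalized increments are centered and summed over the Delaunay edges that
start in $\bC=(-1/2,1/2]^2$. Chenavier and Robert \cite[Theorem~3]{CR} proved
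that this sum, divided by $N^{1-H/2}$, converges in $L^2$ to a constant times
the local time at zero of $\Wd=W^{(2)}-W^{(1)}$. Their motivation is
composite likelihood inference for Brown--Resnick random fields \cite{CRb}.

The argument of \cite{CR}, which is the only one we know, sorts the edges
according to which field is larger at the starting point. This gives two
quadratic variations truncated by the sign of $\Wd$, together with a signed
transition term. The truncated sums call for a covariance expansion,
regression estimates and several weighted integral bounds. The transition
term is replaced by an averaged sum over the Poisson points. That sum is
treated by Fourier analysis, and the replacement error by a stabilization
estimate, Gaussian regression and a Gaussian comparison inequality.

We prove the same theorem, in $L^2$ and for all $H\in(0,1/2)$, without these
steps. The simplification has three sources. First, we decompose the
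statistic by means of the sum and the difference of the two fields, which
are independent. No truncated sum appears, and the covariance of two
remainders is at most twice the absolute correlation of the two increments.
Second, the leading term is now a sum of crossing terms of constant sign. It
can be compared directly with the local time, and one-sided bounds on the
moments are enough. In particular, the effect of inserting points in the
triangulation need not be estimated, because insertion cannot create an edge
between existing points. Third, a crossing term is a homogeneous function of
the Gaussian field. This yields a two-point bound in a few lines, however
degenerate the joint law of the values and the increments may be.

Some ingredients come from earlier work. Podolskij and Rosenbaum \cite{PR},
building on \cite{Jacod,Jeg}, studied the quadratic variation of the absolute
value of a fractional Brownian motion on a regular grid. We take from them
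the reduction of the squared increments of an absolute value to crossing
terms, and the asymptotic independence of values and increments. The maximum
of two Brownian motions is treated in \cite{Robert}. Second-moment methods
for local times, and their approximation by crossings, are classical
\cite{GH,Azais}. Our technical lemmas and the bound
\eqref{eq:domination} have counterparts in \cite{CR}, where pairs of edges
are also handled by the Slivnyak--Mecke formula. All of them are proved
here. The only outside results we need are that formula and the textbook
facts on the Delaunay triangulation stated in Section~\ref{sec:delaunay}.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} gives the
decomposition, one proposition for each of its two parts, and the theorem.
These are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} records what the argument uses.
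Appendix~\ref{sec:technical} contains two elementary lemmas, on covariances
and on pairs of Delaunay edges.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $H\in(0,1/2)$, $\sigma>0$ and $N\ge1$. The letter $C$ stands for
a finite constant that depends only on $H$ and may change from line to line.

\subsection{The two fields and the local time of their difference}

The fields $W^{(1)}$ and $W^{(2)}$ are independent, continuous, centered and
Gaussian, with
\begin{equation}
\operatorname{Cov}\bigl(W^{(i)}(x),W^{(i)}(y)\bigr)
=\frac{\sigma^2}{2}\left(\|x\|^{2H}+\|y\|^{2H}-\|x-y\|^{2H}\right).
\label{eq:cov}
\end{equation}
Set
\[
X=\frac{W^{(2)}-W^{(1)}}{\sigma\sqrt2},
\qquad
Y=\frac{W^{(2)}+W^{(1)}}{\sigma\sqrt2}.
\]
These fields are jointly Gaussian and uncorrelated, hence independent. Each
has covariance \eqref{eq:cov} with $\sigma=1$.

Let $\varphi$ be the standard normal density and
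$\varphi_\varepsilon(u)=\varepsilon^{-1}\varphi(u/\varepsilon)$. As in
\cite{CR}, the local time at zero of $Z\in\{X,\Wd\}$ is the $L^2$-limit
\begin{equation}
L_Z(0)=\lim_{\varepsilon\downarrow0}\int_{\bC}\varphi_\varepsilon(Z(x))\dd x .
\label{eq:localtime}
\end{equation}
Its existence will be a by-product of Section~\ref{sec:proofcrossing}.
Rescaling $\varepsilon$ gives $L_X(0)=\sigma\sqrt2\,L_{\Wd}(0)$.

When $0,x,x'$ are distinct, we write $\Gamma_{x,x'}$ for the covariance
matrix of $(X(x),X(x'))$, and we put
\[
p(x,x')=\frac{1}{2\pi\sqrt{\det\Gamma_{x,x'}}},
\qquad
\mathcal I=\int_{\bC^2}p(x,x')\dd x\dd x' .
\]
Both quantities are finite by Lemma~\ref{lem:cov}(i). The density of
$(X(x),X(x'))$ attains its maximum $p(x,x')$ at the origin.

\subsection{Poisson--Delaunay edges}
\label{sec:delaunay}

Let $P_N$ be a homogeneous Poisson process of intensity $N$ on $\R^2$,
independent of the fields. The Slivnyak--Mecke formula
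\cite[Theorem~4.4]{LP} states that, for measurable $f\ge0$,
\begin{equation}
\E\sum_{\substack{x_1,\dots,x_n\in P_N\\ \text{distinct}}}
f(x_1,\dots,x_n,P_N)
=N^n\int_{(\R^2)^n}\E f\bigl(x_1,\dots,x_n,P_N\cup\{x_1,\dots,x_n\}\bigr)
\dd x_1\cdots\mathrm d x_n .
\label{eq:mecke}
\end{equation}

A \emph{segment} is a pair $e=(x,y)$ of distinct points of $\R^2$, and
$d_e=\|y-x\|$ is its length. Let $A_N(e)=A_N(x,y)$ be the event that some
open disk with $x$ and $y$ on its boundary contains no point of $P_N$. Almost
surely, joining the points $x,y\in P_N$ for which $A_N(x,y)$ holds produces a
locally finite triangulation of the whole plane, the Delaunay triangulation
\cite[Section~10.2]{SW}. With $\prec$ the strict lexicographic order, set
\[
E_N=\bigl\{(x,y)\in P_N^2:\ x\in\bC,\ x\prec y,\ A_N(x,y)\text{ holds}\bigr\}.
\]

Write $e_N(x,h)=(x,x+h/\sqrt N)$ and
$g(h)=\one_{\{0\prec h\}}\PP(A_1(0,h))$. By \eqref{eq:mecke} with $n=2$ and
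scaling, every measurable function $k\ge0$ of a segment satisfies
\begin{equation}
\E\sum_{e\in E_N}k(e)
=N\int_{\bC}\int_{\R^2}k(e_N(x,h))\,g(h)\dd h\dd x .
\label{eq:oneedge}
\end{equation}
The edge intensity $\int g$ equals $3$ \cite[Theorem~10.2.9]{SW}. The length
$D$ of the typical edge has the law of $\|h\|$ under the density $g/3$. Thus
\[
\int_{\R^2}\|h\|^Hg(h)\dd h=3\,\E[D^H],
\]
which is finite by Lemma~\ref{lem:pairs}(i).

\section{Main results}
\label{sec:main}

Let $W_\vee=W^{(1)}\vee W^{(2)}$. The statistic of \cite{CR} is
\[
V^{(W_\vee)}_{2,N}=\frac{1}{\sqrt{|E_N|}}\sum_{e\in E_N}(U_e^2-1),
\qquad
U_e=\frac{W_\vee(y)-W_\vee(x)}{\sigma d_e^H}\quad\text{for }e=(x,y),
\]
with the value $0$ when $E_N$ is empty. To decompose it, we attach to every
segment $e=(x,y)$ the variables
\[
\xi_e=\frac{X(y)-X(x)}{d_e^H},
\qquad
\eta_e=\frac{Y(y)-Y(x)}{d_e^H},
\qquad
\zeta_e=\frac{|X(y)|-|X(x)|}{d_e^H}.
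\]
The first two are standard normal, and $|\zeta_e|\le|\xi_e|$. With
$t^-=\max(-t,0)$, define the \emph{crossing term}
\[
J_e=\frac{(X(x)X(y))^-}{d_e^{2H}}
=q\left(\frac{X(x)}{d_e^H},\xi_e\right),
\qquad q(u,v)=\bigl(u(u+v)\bigr)^- .
\]
It vanishes unless $X$ has opposite signs at the two ends of $e$. Note that
\begin{equation}
0\le q(u,v)\le\frac{v^2}{4}\one_{\{|u|\le|v|\}},
\qquad
\int_\R q(u,v)\dd u=\frac{|v|^3}{6}.
\label{eq:q}
\end{equation}

Since $W_\vee=\sigma(Y+|X|)/\sqrt2$, we have $U_e=(\eta_e+\zeta_e)/\sqrt2$.
The identity\footnote{An identity of this form is the starting point of the
proof of \cite[Proposition~2.3]{PR}. In the arXiv version, the coefficient
$-4$ is printed as $2$.}
$(|b|-|a|)^2=(b-a)^2-4(ab)^-$ gives $\zeta_e^2=\xi_e^2-4J_e$. Therefore
\begin{equation}
U_e^2-1=-2J_e+R_e,
\qquad
R_e=\frac{\xi_e^2-1}{2}+\frac{\eta_e^2-1}{2}+\eta_e\zeta_e .
\label{eq:decomposition}
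\end{equation}

\begin{proposition}[Limit of the crossing terms]
\label{prop:crossing}
The limit \eqref{eq:localtime} exists and, as $N\to\infty$,
\[
N^{H/2-1}\sum_{e\in E_N}J_e
\xrightarrow{L^2}\sqrt{2/\pi}\;\E[D^H]\,L_X(0).
\]
\end{proposition}

\begin{proposition}[Bound on the remainders]
\label{prop:remainder}
For all $N\ge1$,
\[
\E\Bigl[\Bigl(N^{H/2-1}\sum_{e\in E_N}R_e\Bigr)^2\Bigr]\le CN^{2H-1}.
\]
\end{proposition}

The two propositions lead to the theorem of Chenavier and Robert.

\begin{theorem}[Local-time limit for the maximum]
\label{thm:main}
Let $H\in(0,1/2)$. As $N\to\infty$,
\[
\frac{\sqrt3}{3}N^{-(2-2H)/4}\,V^{(W_\vee)}_{2,N}
\xrightarrow{L^2}\sigma\,c_{V_2}\,L_{\Wd}(0),
\qquad
c_{V_2}=-\frac{4}{3\sqrt\pi}\,\E[D^H].
\]
\end{theorem}

The statement in \cite{CR} looks different in two respects. First, it omits
the factor $\sigma$, its proof being written for $\sigma=1$. For other values
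the factor is necessary: multiplying both fields by $\lambda>0$ leaves the
statistic unchanged and divides the local time by $\lambda$.

Second, the constant is defined there as
$\int_\R\E[\Psi(Z_1,Z_2,t/D^H)]\dd t$, where $Z_1,Z_2$ are standard normal,
$Z_1,Z_2,D$ are independent, and
\[
\Psi(u,v,w)=\bigl((v+w)^2-u^2\bigr)\one_{\{u-v\le w\le0\}}
+\bigl((u-w)^2-v^2\bigr)\one_{\{0\le w\le u-v\}} .
\]
This is the same number. Indeed, $A=Z_1-Z_2$ and $B=Z_1+Z_2$ are independent
with law $\mathcal N(0,2)$, and for either sign of $A$,
\[
\int_\R\Psi(Z_1,Z_2,w)\dd w=\int_0^{|A|}(|A|-s)(B-s)\dd s
=\frac{A^2B}{2}-\frac{|A|^3}{6}.
\]
The right-hand side has mean $-4/(3\sqrt\pi)$, and the substitution $t=D^Hw$
contributes $\E[D^H]$. Fubini's theorem applies because
$\int|\Psi(Z_1,Z_2,w)|\dd w\le A^2(|A|+|B|)$.

\section{Proofs}
\label{sec:proofs}

Since $P_N$ is independent of the fields, we compute moments of sums over
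$E_N$ by first taking the Gaussian expectation for fixed segments. Double
sums are then bounded by Lemma~\ref{lem:pairs} in terms of integrals over
\[
z=(x,x',h,h')\in\bS=\bC^2\times(\R^2)^2 .
\]
In these integrals we abbreviate $e_N=e_N(x,h)$ and $e_N'=e_N(x',h')$. The
weight $g_N(z)$ supplied by the lemma tends to $g(h)g(h')$ almost everywhere.
It is at most $\gamma(h)\gamma(h')$, where
\[
\gamma(h)=\sqrt2\,\exp(-\pi\|h\|^2/16).
\]

\subsection{Proof of Proposition \ref{prop:crossing}}
\label{sec:proofcrossing}

Set
\[
T_N=N^{H/2-1}\sum_{e\in E_N}J_e,
\qquad
L_\varepsilon=\int_{\bC}\varphi_\varepsilon(X(x))\dd x,
\]
and, using \eqref{eq:q},
\[
m=\int_{\R^2}q(u,v)\varphi(v)\dd u\dd v=\frac13\sqrt{\frac2\pi},
\qquad
\kappa=3m\,\E[D^H].
\]
We shall bound each term in the expansion of
$\E[(T_N-\kappa L_\varepsilon)^2]$ from one side. The Gaussian input is the
following lemma, which is proved at the end of this subsection.

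\begin{lemma}[Two-point estimates]
\label{lem:twopoint}
Let $0,x,x'$ be distinct. For all segments $e=(x,y)$ and $e'=(x',y')$,
\begin{equation}
\frac{\E[J_eJ_{e'}]}{(d_ed_{e'})^H}\le C\,p(x,x').
\label{eq:domination}
\end{equation}
Moreover, as $(y,y',\varepsilon)\to(x,x',0)$ with $x,x'$ fixed,
\begin{equation}
\frac{\E[J_eJ_{e'}]}{(d_ed_{e'})^H}\to m^2p(x,x'),
\qquad
\frac{\E[J_e\,\varphi_\varepsilon(X(x'))]}{d_e^H}\to m\,p(x,x').
\label{eq:limits}
\end{equation}
\end{lemma}

\paragraph{(i) The square of $T_N$.}
By \eqref{eq:q}, $\E[J_eJ_{e'}]\le\E[\xi_e^2\xi_{e'}^2]/16\le1$. We may
therefore apply Lemma~\ref{lem:pairs}(ii) to $k(e,e')=\E[J_eJ_{e'}]$, which
gives
\[
\E[T_N^2]\le CN^{H-1}
+\int_{\bS}\frac{\E[J_{e_N}J_{e_N'}]}{(d_{e_N}d_{e_N'})^H}\,
\|h\|^H\|h'\|^Hg_N(z)\dd z .
\]
By \eqref{eq:domination}, the integrand is at most
$Cp(x,x')\|h\|^H\|h'\|^H\gamma(h)\gamma(h')$, which is integrable on $\bS$.
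By \eqref{eq:limits}, it tends almost everywhere to
$m^2p(x,x')\|h\|^H\|h'\|^Hg(h)g(h')$. Dominated convergence yields
\[
\limsup_{N\to\infty}\E[T_N^2]\le\kappa^2\mathcal I .
\]

\paragraph{(ii) The mixed term.}
By \eqref{eq:oneedge},
\[
\E[T_NL_\varepsilon]
=\int_{\bC^2}\int_{\R^2}
\frac{\E[J_{e_N}\varphi_\varepsilon(X(x'))]}{d_{e_N}^H}\,
\|h\|^Hg(h)\dd h\dd x\dd x' .
\]
The integrand is nonnegative, so Fatou's lemma and \eqref{eq:limits} give
\[
\liminf_{(N,\varepsilon)\to(\infty,0)}\E[T_NL_\varepsilon]\ge\kappa\mathcal I .
\]

\paragraph{(iii) The square of $L_\varepsilon$.}
The density of $(X(x),X(x'))$ is at most $p(x,x')$, and
$\int\varphi_\varepsilon=1$. Hence $\E[L_\varepsilon^2]\le\mathcal I$ for all
$\varepsilon>0$.

\medskip
Together, the three bounds give
\[
\limsup_{(N,\varepsilon)\to(\infty,0)}\E[(T_N-\kappa L_\varepsilon)^2]
\le\kappa^2\mathcal I-2\kappa^2\mathcal I+\kappa^2\mathcal I=0 .
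\]
Since $\kappa>0$, the triangle inequality shows that $L_\varepsilon$ is
Cauchy in $L^2$ as $\varepsilon\downarrow0$. Thus $L_X(0)$ exists, and
$T_N\to\kappa L_X(0)$ in $L^2$. \qed

\begin{proof}[Proof of Lemma \ref{lem:twopoint}]
Realize the Gaussian vector $(X(x),X(x'),\xi_e,\xi_{e'})$ as $MG$, where $G$
is standard Gaussian in $\R^4$ and $M$ is a possibly singular $4\times4$
matrix. Since $q(tu,tv)=t^2q(u,v)$, we can write
$J_eJ_{e'}=\|G\|^4\Phi(G/\|G\|)$ for some function $\Phi\ge0$. The norm and
the direction of $G$ are independent, so
\[
\E[J_eJ_{e'}]=C_0\,\E\bigl[J_eJ_{e'}\one_{\{\|G\|\le1\}}\bigr],
\qquad
C_0=\frac{\E\|G\|^4}{\E[\|G\|^4\one_{\{\|G\|\le1\}}]},
\]
and $C_0$ is an absolute constant. The last two rows of $M$ are unit vectors.
Hence $|\xi_e|\le1$ and $|\xi_{e'}|\le1$ on $\{\|G\|\le1\}$, and
\eqref{eq:q} gives
\[
\E[J_eJ_{e'}]
\le\frac{C_0}{16}\,\PP\bigl(|X(x)|\le d_e^H,\ |X(x')|\le d_{e'}^H\bigr)
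\le\frac{C_0}{4}\,(d_ed_{e'})^H\,p(x,x').
\]
This is \eqref{eq:domination}.

Now let $(y,y')\to(x,x')$. By Lemma~\ref{lem:cov}(iii), the covariance matrix
of the same vector tends to the invertible matrix
$\operatorname{diag}(\Gamma_{x,x'},1,1)$. For short enough segments, the
vector therefore has a density $\psi_{e,e'}$, and
\[
\psi_{e,e'}(s,s',v,v')\le K\exp\bigl(-(v^2+v'^2)/K\bigr)
\]
with $K$ depending only on $x,x'$ and $H$. Let $f(u,v)$ be either $q(u,v)$ or
$\varphi(u)$. For $b>0$, a change of variables gives
\[
\frac{\E\bigl[J_e\,f(X(x')/b,\xi_{e'})\bigr]}{d_e^H\,b}
=\int_{\R^4}q(u,v)f(u',v')\,\psi_{e,e'}(d_e^Hu,bu',v,v')
\dd u\dd u'\dd v\dd v' .
\]
As $(y,y',b)\to(x,x',0)$, the last factor tends pointwise to
$p(x,x')\varphi(v)\varphi(v')$. By \eqref{eq:q} and the bound on
$\psi_{e,e'}$, dominated convergence applies, and the limit is
\[
m\,p(x,x')\int_{\R^2}f(u',v')\varphi(v')\dd u'\dd v' .
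\]
The choices $f=q$, $b=d_{e'}^H$ and $f(u,v)=\varphi(u)$, $b=\varepsilon$ give
the two limits in \eqref{eq:limits}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:remainder}}

Fix two segments $e,e'$, and let
$\rho(e,e')=\E[\xi_e\xi_{e'}]=\E[\eta_e\eta_{e'}]$. Expand $R_eR_{e'}$ using
\eqref{eq:decomposition}. The products that contain exactly one factor
$\zeta$ are odd in $Y$, so they have mean zero. The products of a term
$\xi^2-1$ with a term $\eta^2-1$ have mean zero by independence. Finally,
$\E[(\xi_e^2-1)(\xi_{e'}^2-1)]=2\rho(e,e')^2$, and likewise for $\eta$. Hence
\[
\E[R_eR_{e'}]=\rho(e,e')^2+\rho(e,e')\,\E[\zeta_e\zeta_{e'}]
\le2\,|\rho(e,e')|,
\]
because $\E|\zeta_e\zeta_{e'}|\le\E|\xi_e\xi_{e'}|\le1$. We apply
Lemma~\ref{lem:pairs}(ii) to $k=|\rho|$ and bound $\rho$ by
Lemma~\ref{lem:cov}(ii):
\[
\E\Bigl[\Bigl(\sum_{e\in E_N}R_e\Bigr)^2\Bigr]
\le CN+CN^2\int_{\bS}
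\left(\frac{\|h\|+\|h'\|}{\sqrt N\,\|x-x'\|}\right)^{2-2H}
\gamma(h)\gamma(h')\dd z
\le CN^{1+H}.
\]
The integral converges since $2-2H<2$. Multiplying by $N^{H-2}$ finishes the
proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Since $H<1/2$, the decomposition \eqref{eq:decomposition} and the two
propositions give
\[
S_N:=\frac13N^{H/2-1}\sum_{e\in E_N}(U_e^2-1)
\xrightarrow{L^2}
\Lambda:=-\frac23\sqrt{\frac2\pi}\,\E[D^H]\,L_X(0)
=\sigma c_{V_2}L_{\Wd}(0).
\]
Let $Q_N$ be the normalized statistic in the theorem. It equals
$(3N/|E_N|)^{1/2}S_N$ when $E_N\ne\varnothing$, so only the random
normalization is left. We split according to the event
$B_N=\{|E_N|\ge N/2\}$.

By \eqref{eq:oneedge}, $\E|E_N|=3N$. Lemma~\ref{lem:pairs} with $k=1$ and
dominated convergence give $\limsup N^{-2}\E[|E_N|^2]\le9$. Hence
$|E_N|/N\to3$ in $L^2$. Let $\theta_N$ equal $(3N/|E_N|)^{1/2}$ on $B_N$ and
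$0$ elsewhere. Then $\theta_N\le\sqrt6$ and $\theta_N\to1$ in probability, so
\[
\|Q_N\one_{B_N}-\Lambda\|_{L^2}
\le\sqrt6\,\|S_N-\Lambda\|_{L^2}+\|(\theta_N-1)\Lambda\|_{L^2}
\longrightarrow0 .
\]

The triangles at a vertex cover a neighborhood of that vertex, so every point
of $P_N$ has a Delaunay neighbor strictly to its right. Thus
$|E_N|\ge|P_N\cap\bC|$, and Chebyshev's inequality gives $\PP(B_N^c)\le4/N$.
Moreover $U_e^2\le\xi_e^2+\eta_e^2$, so $\E[(U_e^2-1)^2]\le C$ for every
segment. By the Cauchy--Schwarz inequality,
$\E[Q_N^2\mid P_N]\le CN^{H-1}|E_N|$. Consequently
\[
\E[Q_N^2\one_{B_N^c}]\le CN^H\,\PP(B_N^c)\le CN^{H-1}\longrightarrow0,
\]
and $Q_N\to\Lambda$ in $L^2$. \qed

\section{Conclusion}
\label{sec:conclusion}

The identity \eqref{eq:decomposition} accounts for the form of the limit.
Taking the absolute value of $X$ shortens its increment along each edge whose
ends have opposite signs, and changes the size of no other increment. The
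total loss is of order $N^{1-H/2}$ and is measured by the local time, which
explains why $c_{V_2}$ is negative. The sum of the remainders is
$O(N^{(1+H)/2})$ in $L^2$, and this is of smaller order when $H<1/2$.

Little geometry is involved. Besides the edge intensity and the presence of
an outgoing edge at each vertex, we used only that the empty-disk condition
is monotone in the configuration, that it is unlikely for long segments, and
that the Poisson process is mixing.

\appendix

\section{Technical lemmas}
\label{sec:technical}

\subsection{Covariances of values and increments}

\begin{lemma}
\label{lem:cov}
Let $0,x,x'$ be distinct, and let $e=(x,y)$ and $e'=(x',y')$ be segments.
\begin{enumerate}[(i)]
\item One has
$p(x,x')\le C\bigl(\|x\|^{-2H}+\|x'\|^{-2H}+\|x-x'\|^{-2H}\bigr)$.
In particular, $\mathcal I<\infty$.
\item The correlation $\rho(e,e')=\E[\xi_e\xi_{e'}]$ satisfies
\[
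|\rho(e,e')|\le C\left(\frac{d_e+d_{e'}}{\|x-x'\|}\right)^{2-2H}.
\]
\item As $(y,y')\to(x,x')$, the covariance matrix of
$(X(x),X(x'),\xi_e,\xi_{e'})$ tends to
$\operatorname{diag}(\Gamma_{x,x'},1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(w)=\|w\|^{2H}$.

(i) Let $a,b,c$ be the numbers $F(x),F(x'),F(x-x')$. By \eqref{eq:cov},
\[
4\det\Gamma_{x,x'}=4ab-(a+b-c)^2=2(ab+bc+ca)-a^2-b^2-c^2 .
\]
This expression is symmetric, so we may relabel the numbers to have
$a\le b\le c$. Since $2H\le1$, the triangle inequality gives $c\le a+b$. Thus
$0\le a+b-c\le a$ and $4\det\Gamma_{x,x'}\ge3a^2$, which proves the claim.

(ii) Let $r=\|x-x'\|$. If $r<2(d_e+d_{e'})$, use $|\rho|\le1$. Otherwise, put
$u=y-x$ and $u'=y'-x'$. By \eqref{eq:cov},
\begin{align*}
2(d_ed_{e'})^H\rho(e,e')
&=F(y-x')+F(x-y')-F(x-x')-F(y-y')\\
&=\int_0^1\!\!\int_0^1u^\top\nabla^2F(x-x'+su-tu')\,u'\dd s\dd t .
\end{align*}
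The Hessian is evaluated at distance at least $r/2$ from the origin, where
its norm is at most $Cr^{2H-2}$. Hence
$|\rho(e,e')|\le C(d_ed_{e'})^{1-H}r^{2H-2}$, which implies the claim.

(iii) By (ii), $\rho(e,e')\to0$. For $w\in\{x,x'\}$, since $F$ is smooth away
from the origin,
\[
\E[\xi_eX(w)]=\frac{F(y)-F(x)-F(y-w)+F(x-w)}{2d_e^H}
=O\bigl(d_e^{1-H}+d_e^H\bigr)\longrightarrow0 .
\]
The same holds for $\xi_{e'}$.
\end{proof}

\subsection{Sums over pairs of Delaunay edges}

With the notation introduced at the start of Section~\ref{sec:proofs}, define
\[
g_N(z)=\one_{\{0\prec h,\ 0\prec h'\}}\,
\PP\bigl(A_N(e_N)\cap A_N(e_N')\bigr),
\qquad z=(x,x',h,h')\in\bS .
\]

\begin{lemma}
\label{lem:pairs}
\leavevmode
\begin{enumerate}[(i)]
\item One has $g(h)\le\gamma(h)^2$ and $g_N(z)\le\gamma(h)\gamma(h')$. If
$x\ne x'$, then $g_N(z)\to g(h)g(h')$ as $N\to\infty$.
\item For every measurable function $k$ of two segments with values in
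$[0,1]$,
\[
\E\sum_{e,e'\in E_N}k(e,e')\le CN+N^2\int_{\bS}k(e_N,e_N')\,g_N(z)\dd z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use a classical observation: an open disk with $x$ and $y$ on its
boundary contains one of the two open half-disks with diameter $[x,y]$. Each
of these has area $\pi\|y-x\|^2/8$, so
$\PP(A_N(x,y))\le\gamma(\sqrt N(y-x))^2$. By the Cauchy--Schwarz inequality,
any two segments satisfy
\begin{equation}
\PP\bigl(A_N(x,y)\cap A_N(x',y')\bigr)
\le\gamma\bigl(\sqrt N(y-x)\bigr)\,\gamma\bigl(\sqrt N(y'-x')\bigr).
\label{eq:twodisks}
\end{equation}
This proves both bounds. Next, scaling and stationarity give
\[
\PP\bigl(A_N(e_N)\cap A_N(e_N')\bigr)
=\PP\bigl(A_1(0,h)\cap A_1(t,t+h')\bigr),
\qquad t=\sqrt N(x'-x).
\]
As $\|t\|\to\infty$, this tends to $\PP(A_1(0,h))\,\PP(A_1(0,h'))$ because
$P_1$ is mixing. Explicitly, each of $A_1(0,h)$ and $A_1(0,h')$ agrees, up to
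an arbitrarily small probability, with an event determined by $P_1$ in a
bounded set. Once the second of these events is translated far enough, the
two are independent.

(ii) Inserting points in $P_N$ cannot make a disk empty. So when
\eqref{eq:mecke} is applied to the endpoints of $e$ and $e'$, the probability
that both are Delaunay edges of the enlarged configuration is at most
$\PP(A_N(e)\cap A_N(e'))$.

For pairs with four distinct endpoints, we use \eqref{eq:mecke} with $n=4$
and substitute $y=x+h/\sqrt N$ and $y'=x'+h'/\sqrt N$. Their contribution is
then at most the integral term.

For the other pairs we use $k\le1$. Those with $e=e'$ contribute at most
$\E|E_N|=3N$. A pair with exactly one common endpoint $w$ is determined by
$w$ and the other endpoints $y$ of $e$ and $y'$ of $e'$, and at least one of
$w,y$ lies in $\bC$. By \eqref{eq:mecke} with $n=3$ and \eqref{eq:twodisks},
the mean number of such pairs is at most
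\begin{multline*}
N^3\int_{(\R^2)^3}\bigl(\one_{\bC}(w)+\one_{\bC}(y)\bigr)\,
\gamma\bigl(\sqrt N(y-w)\bigr)\,\gamma\bigl(\sqrt N(y'-w)\bigr)
\dd w\dd y\dd y'\\
=2N\Bigl(\int_{\R^2}\gamma(h)\dd h\Bigr)^2 .
\end{multline*}
Adding the three contributions proves the lemma.
\end{proof}

\end{document}
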